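\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\ftors}{ftors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pf}{Pf}

\title[Beyond triangular extensions]
{Reddening sequences and rigid potentials beyond triangular extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that reddening sequences can be glued along overlapping subquivers.
We then construct infinitely many mutation classes of rank four that have a
rigid potential and a reddening sequence but contain no triangular extension.
\end{abstract}

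\maketitle

\section{introduction}

Many theorems on the cluster algebras of Fomin and Zelevinsky \cite{FZ} are
proved by lowering the rank. Cao and Li \cite{CL1} obtained the positivity of
denominator vectors from expansions in rank two. They later showed that a zero
entry of a denominator vector detects a pair of compatible cluster variables
\cite{CL2}, and that maximal green sequences of two quivers combine to one of
any \emph{triangular extension} of them \cite{CL3}.

Triangular extensions are the standard way to set up such an induction. The
class $\mathcal P$ of Kontsevich and Soibelman \cite{KS} is generated from a
single vertex by triangular extensions and mutations. Its members have a rigid
potential with finite-dimensional Jacobian algebra \cite{La} and a reddening
sequence \cite{BM}. The converse fails for some quivers of finite mutation
type, such as the quiver of a torus with one boundary component and one marked
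point \cite{LF,La}. Since quivers of finite mutation type are classified,
induction would remain a general method if they were the only exceptions. We
therefore ask the following.

\begin{Question}\label{question}
Let $Q$ be a quiver with a rigid Jacobi-finite potential and a reddening
sequence. Can $Q$ be built from quivers of finite mutation type by triangular
extensions and mutations?
\end{Question}

The answer is yes for (i) mutation-acyclic quivers, (ii) quivers of marked
surfaces, which have finite mutation type, and (iii) quivers of plabic fences,
which lie in $\mathcal P$ (see \cite{Ca}).

We show that the answer is no in general. The first step is a gluing theorem in
which the two pieces may overlap and the glued quiver may be strongly
connected.

\begin{Theorem}\label{gluing}
Let $(Q,W)$ be a nondegenerate quiver with potential. Let $X,Y$ be sets of
vertices such that every path from $Y$ to $X$ is zero in the Jacobian algebra.
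Suppose that the restrictions to $Q\setminus X$ and $Q\setminus Y$ are
Jacobi-finite, and that both of these quivers have reddening sequences. Then
$(Q,W)$ is Jacobi-finite and $Q$ has a reddening sequence.
\end{Theorem}

Triangular extensions are the case where $X$ and $Y$ partition the vertices.
In general the hypothesis expresses the compatibility of certain initial and
final cluster variables, which is the relation that denominator vectors
detect. A different construction for overlapping quivers, through conditions on
the mutation sequences themselves, is given in \cite{BMRYZ}.

Let $F_k$ be the Fibonacci numbers, with $F_{-1}=F_1=F_2=1$. Let $Q_m$ be the
quiver on the vertices $1,2,3,4$ with the following arrows, where the labels
are multiplicities:
$$1\xrightarrow{\ 3\ }2,\qquad 2\xrightarrow{\ 1\ }3\xrightarrow{\ 1\ }1,\qquad
2\xrightarrow{F_{4m+1}}4\xrightarrow{F_{4m-1}}1 .$$
For $m=2$ the last two multiplicities are $34$ and $13$.

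\begin{Theorem}\label{mainthm}
Let $m\geq2$.

(i) $Q_m$ has a rigid Jacobi-finite potential and a reddening sequence.

(ii) Every quiver mutation equivalent to $Q_m$ is strongly connected.

(iii) The quivers $Q_m$ have infinite mutation type, and no two of them are
mutation equivalent.
\end{Theorem}

Thus Question \ref{question} has a negative answer, and no finite list of
further building blocks repairs it, even in rank four. In particular, $Q_m$ is
neither in $\mathcal P$ nor a Banff quiver in the sense of \cite{M1}. Four is
the smallest possible rank, by Proposition \ref{rankthree}. Part (ii) is proved
without exploring the mutation class: a source or a sink would force an
$SL_2$-symmetry that the potential does not have. The theorem is analogous to
the existence of fibred knots of genus two that are not plumbings of Hopf bands
\cite{MM}.

A principal aim of such inductions is the reachability problem: for a quiver
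with a reddening sequence, does every indecomposable rigid object of the
cluster category correspond to a cluster variable? We do not solve this
problem. Theorem \ref{mainthm} shows that induction over triangular extensions,
starting from finite mutation type, cannot solve it in full.

Section 2 collects the background. Sections 3 and 4 prove Theorems
\ref{gluing} and \ref{mainthm}.

\section{Preliminaries}

The ground field is $\C$. Quivers are finite and have no loops. They have no
oriented $2$-cycles, except during the intermediate step of a mutation. We
write $B(Q)=(b_{ij})$ for the skew-symmetric matrix of $Q$, and $Q\setminus X$
for the full subquiver on the vertices outside $X$.

\begin{Definition}
(i) A quiver is a {\bf triangular extension} if its vertices can be partitioned
into nonempty sets $X,Y$ with no arrow from $Y$ to $X$. Otherwise it is
{\bf strongly connected}.

(ii) A {\bf reddening sequence} is a sequence of mutations from the initial
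cluster to a cluster whose $g$-vectors are
$-{\bf e}_1,\dots,-{\bf e}_n$ in some order.
\end{Definition}

Every acyclic quiver has a reddening sequence.

\begin{Theorem}\label{muller}
{\em (\cite{M2})} If $Q$ has a reddening sequence, then so do all quivers
mutation equivalent to $Q$ and all full subquivers of $Q$.
\end{Theorem}

The next statement is well known, and we include its short proof.

\begin{Proposition}\label{rankthree}
A quiver on three vertices with a reddening sequence is mutation-acyclic.
\end{Proposition}
\begin{proof}
Otherwise every quiver in its mutation class is an oriented triangle with
positive multiplicities. Use trivial coefficients, and give each initial
variable the degree $\delta_i$ equal to the multiplicity of the opposite side.
At a vertex with adjacent multiplicities $b,c$ and opposite multiplicity $a$,
both exchange monomials have degree $bc$. The new variable has degree $bc-a$,
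which is the new opposite multiplicity. By induction, all cluster variables
have positive degree. Since $B(Q)\delta=0$, the separation formula of
\cite{FZ4} shows that a variable with $g$-vector $g$ has degree
$g\cdot\delta$. Hence no $-{\bf e}_i$ is a $g$-vector.
\end{proof}

We follow \cite{DWZ1} for quivers with potential (QPs). Let $A_{ij}$ be the
space spanned by the arrows from $i$ to $j$. Paths are composed from left to
right. A {\bf potential} $W$ is a possibly infinite linear combination of
cycles of positive length, taken up to rotation. The {\bf Jacobian algebra}
$J(Q,W)$ is the completed path algebra modulo the closed ideal generated by the
cyclic derivatives $\partial_aW$. A {\bf right-equivalence} is an isomorphism
of completed path algebras that fixes the vertices and matches the potentials.

The {\bf restriction} to $Q\setminus X$ keeps the terms of $W$ that avoid $X$.
Its Jacobian algebra is $J(Q,W)/(e_X)$, where $e_X$ is the sum of the vertex
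idempotents in $X$ and $(e_X)$ is the closed ideal it generates.

The {\bf mutation} at a vertex $k$ has two steps. First, add an arrow $[ab]$
for each path $ab$ through $k$, and replace each arrow $a$ at $k$ by a reversed
arrow $a^*$. The new potential is
$$\widetilde W=[W]+\sum_{a,b}[ab]\,b^*a^*,$$
where $[W]$ is $W$ with each $ab$ replaced by $[ab]$. The new arrow spaces at
$k$ are the duals of the old ones, and
\begin{equation}\label{premutation}
\widetilde A_{ij}=A_{ij}\oplus(A_{ik}\otimes A_{kj})\qquad (i,j\neq k).
\end{equation}
Second, use a right-equivalence to split the result into a trivial QP, with
potential $\sum a_lb_l$, and a QP without quadratic terms. The mutation is the
second summand.

\begin{Definition}
A QP is {\bf Jacobi-finite} if its Jacobian algebra is finite-dimensional. It
is {\bf nondegenerate} if no sequence of mutations produces a $2$-cycle. It is
{\bf rigid} if every cycle of positive length lies in the Jacobian ideal, up to
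cyclic equivalence.
\end{Definition}

\begin{Theorem}\label{qp}
(i) {\em (\cite{DWZ1})} Mutation is independent of the splitting up to
right-equivalence, and it is an involution on right-equivalence classes.

(ii) {\em (\cite{DWZ1})} Mutation preserves rigidity and Jacobi-finiteness.
Rigid QPs are nondegenerate.

(iii) {\em (\cite{LF})} Restrictions of nondegenerate QPs are nondegenerate.
\end{Theorem}

For a finite-dimensional algebra $A$, let $\md A$ be the category of
finite-dimensional right modules. Let $\ftors A$ be the poset of its
functorially finite torsion classes. These are the torsion classes of the form
$\Fac M$, the quotients of finite direct sums of copies of a module $M$. We say
that two of them are {\bf linked} if a finite unoriented path joins them in the
Hasse diagram.

\begin{Theorem}\label{tau}
(i) {\em (\cite{Ja}, for the projective module $eA$)} Let $e\in A$ be an
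idempotent. The interval $[\Fac eA,\md A]$ of $\ftors A$ is isomorphic to
$\ftors(A/(e))$.

(ii) {\em (\cite{DWZ2,AIR}; see \cite{BY})} Let $(Q,W)$ be nondegenerate and
Jacobi-finite, with Jacobian algebra $J$. Then $Q$ has a reddening sequence if
and only if $0$ and $\md J$ are linked in $\ftors J$.
\end{Theorem}

Note also that the interval $[0,\md(A/(e))]$ of $\ftors A$ is equal to
$\ftors(A/(e))$.

\section{The proof of Theorem \ref{gluing}}

\begin{proof}
Put $J=J(Q,W)$. The hypothesis says that $e_YJe_X=0$, so the product of ideals
$(e_Y)(e_X)$ is zero. Since $J/(e_X)$ and $J/(e_Y)$ are finite-dimensional,
there is an $N$ such that every path of length $N$ lies in both ideals. Every
path of length $2N$ is therefore zero, and $J$ is finite-dimensional.

The quivers $Q\setminus X$ and $Q\setminus Y$ have reddening sequences. By
Theorem \ref{muller}, so does $Q\setminus(X\cup Y)$. The three restricted QPs
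are nondegenerate and Jacobi-finite. By Theorem \ref{tau} (ii), the least and
greatest elements are linked in each of the posets
\begin{equation}\label{three}
\ftors(J/(e_X)),\qquad \ftors(J/(e_X+e_Y)),\qquad \ftors(J/(e_Y)).
\end{equation}

Since $e_YJe_X=0$, the projective $J$-module $P=e_YJ$ is also the projective
$J/(e_X)$-module $e_Y(J/(e_X))$. Consider the following intervals of
$\ftors J$:
$$[\,0,\ \md(J/(e_X))\,],\qquad [\,\Fac P,\ \md(J/(e_X))\,],\qquad
[\,\Fac P,\ \md J\,].$$
They are isomorphic, in this order, to the posets (\ref{three}). For the second
interval, apply Theorem \ref{tau} (i) to $J/(e_X)$. For the third, apply it to
$J$.

A covering relation in an interval is a covering relation in the whole poset.
Hence $0$ is linked to $\md(J/(e_X))$, which is linked to $\Fac P$, which is
linked to $\md J$. By Theorem \ref{tau} (ii), $Q$ has a reddening sequence.
\end{proof}

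\section{The proof of Theorem \ref{mainthm}}

Let $V$ be a vector space of dimension $3$. A {\bf $V$-representation} is a
triple $M=(M_1,M_2,f)$, where $f\colon M_1\to V\otimes M_2$ is a linear map of
finite-dimensional spaces. It is a representation of the Kronecker quiver with
three arrows. Write $f^\flat\colon V^*\otimes M_1\to M_2$ for the adjoint map,
and put $f_\lambda=f^\flat(\lambda\otimes-)$ for $\lambda\in V^*$.

The reflection functors of \cite{BGP} send $M$ to the $V^*$-representations
$$\sigma^+M=(\ker f^\flat,\ M_1,\ \text{inclusion}),\qquad
\sigma^-M=(M_2,\ \coker f,\ \pi),$$
where $\pi$ is adjoint to the projection $V\otimes M_2\to\coker f$. The functor
$\sigma^+$ is an equivalence from the $V$-representations with $f^\flat$
surjective to the $V^*$-representations with injective structure map. Its
inverse is $\sigma^-$. If $M$ is indecomposable and $M_1,M_2\neq0$, then $f$ is
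injective and $f^\flat$ is surjective.

For $0\neq u\in V$, put
$$E_u=(\C,\ \C,\ 1\mapsto u\otimes1),\qquad E_u^{(k)}=(\sigma^+)^kE_u .$$
Each step sends the dimension vector $(p,q)$ to $(3p-q,p)$. By induction,
$E_u^{(k)}$ has endomorphism ring $\C$ and dimension vector
$(p,q)=(F_{2k+1},F_{2k-1})$, and
\begin{equation}\label{form}
p^2+q^2-3pq=-1.
\end{equation}
Moreover, $E_u^{(k)}\cong E_{u'}^{(k)}$ if and only if $\C u=\C u'$. The group
$GL(V)$ acts on $V$-representations by $f\mapsto(g\otimes1)f$, and on
$V^*$-representations through the dual action. The functor $\sigma^+$ commutes
with these actions, so
\begin{equation}\label{twist}
g\cdot E_u^{(k)}\cong E_{gu}^{(k)}.
\end{equation}

\begin{Lemma}\label{onto}
Let $N=(N_1,N_2,f)=E_u^{(2m)}$ with $m\geq1$, and let $v\in V\setminus\C u$.
Then the map $N_1\to(V/\C v)\otimes N_2$ induced by $f$ is surjective.
\end{Lemma}
\begin{proof}
Call a nonzero $t\in V$ \emph{good} for a $V$-representation $M$ if
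$M_1\to(V/\C t)\otimes M_2$ is surjective. Use the same term with $V$ and $V^*$
exchanged.

Suppose that $f^\flat$ is surjective. A nonzero $\lambda\in V^*$ is good for
$\sigma^+M$ exactly when
$\ker f^\flat+\lambda\otimes M_1=V^*\otimes M_1$, that is, exactly when
$f_\lambda$ is surjective. In particular, $\lambda$ is good for $\sigma^+M$
whenever it vanishes on a vector that is good for $M$.

We have $E_u^{(1)}=(u^\perp,\C,\text{inclusion})$. Its map attached to $t\in V$
is evaluation at $t$, which is surjective for $t\notin\C u$. So every
$t\notin\C u$ is good for $E_u^{(2)}$. Each $\lambda$ vanishes on such a
vector, since $\dim\ker\lambda\geq2$. Hence all nonzero vectors are good for
$E_u^{(3)}$, and by induction for $E_u^{(k)}$ for all $k\geq3$.
\end{proof}

To a $V$-representation $M$ we attach a QP $\Delta(M)$ on three vertices
$1,2,x$. Its arrow spaces are $A_{12}=V$, $A_{2x}=M_1^*$ and $A_{x1}=M_2$. Its
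potential is $f$, viewed as an element of $V\otimes M_1^*\otimes M_2$.

\begin{Lemma}\label{triangle}
For every $k\geq0$, the QP $\Delta(E_u^{(k)})$ is mutation equivalent to an
acyclic quiver with zero potential. Hence it is rigid and Jacobi-finite, and
its quiver has a reddening sequence.
\end{Lemma}
\begin{proof}
Suppose that the structure map $f$ of $M$ is injective, and mutate $\Delta(M)$
at $1$. The new arrows from $x$ to $2$ span $M_2\otimes V$. For a basis $(y_i)$
of $M_1$, the quadratic part of the new potential is $\sum_iy_i^*\,[f(y_i)]$.

Extend the vectors $f(y_i)$ to a basis of $M_2\otimes V$. The cubic terms
containing $[f(y_i)]$ add up to $r_i[f(y_i)]$, where $r_i$ is a combination of
paths $2\to1\to x$. The substitution $y_i^*\mapsto y_i^*-r_i$ removes them. The
remaining summand has arrow spaces
$$A_{21}=V^*,\qquad A_{1x}=M_2^*,\qquad A_{x2}\cong\coker f,$$
and its potential is $\pi$. This is $\Delta(\sigma^-M)$ with the labels $1$ and
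$2$ exchanged.

Thus $k$ mutations lead from $\Delta(E_u^{(k)})$ to $\Delta(E_u)$. One further
mutation, at $x$, cancels the arrow $u$. It leaves two arrows $1\to2$ and the
path $1\to x\to2$, which form an acyclic quiver. The remaining assertions
follow from Theorems \ref{qp} and \ref{muller}.
\end{proof}

Now fix $m\geq2$ and linearly independent vectors $u,v\in V$. Put
$$N=(N_1,N_2,w)=E_u^{(2m)},\qquad p=F_{4m+1},\qquad q=F_{4m-1}.$$
Take the arrow spaces of $Q_m$ to be
$$A_{12}=V,\quad A_{23}=\C b,\quad A_{31}=\C c,\quad A_{24}=N_1^*,\quad
A_{41}=N_2,$$
and define the potential
$$W=vbc+w.$$
Its restrictions to $\{1,2,3\}$ and $\{1,2,4\}$ are $\Delta(E_v)$ and
$\Delta(N)$.

\begin{Lemma}\label{vanish}
Every path from $4$ to $3$ is zero in $J(Q_m,W)$.
\end{Lemma}
\begin{proof}
Such a path first reaches $3$ along a subpath $4\to1\to2\to3$. These subpaths
span $(N_2\otimes V)b$. The relation $\partial_cW=vb$ kills
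$(N_2\otimes v)b$. The derivatives with respect to the arrows $2\to4$ span
$w(N_1)\subseteq N_2\otimes V$, so they kill $w(N_1)b$. By Lemma \ref{onto},
$N_2\otimes v+w(N_1)=N_2\otimes V$.
\end{proof}

Let $L=\prod GL(A_{ij})$, where the product runs over the five nonzero arrow
spaces. This group acts on the space of cubic potentials
$$C=V\oplus(V\otimes N_1^*\otimes N_2).$$

\begin{Lemma}\label{stabilizer}
The stabilizer $S$ of $W$ in $L$ is solvable, and the orbit $L\cdot W$ is open
in $C$.
\end{Lemma}
\begin{proof}
Let $g\in GL(V)$ be the first component of an element of $S$. Since $vbc$ is
fixed, $g$ preserves $\C v$. Since $w$ is fixed, $g\cdot N\cong N$. By
(\ref{twist}), $g$ also preserves $\C u$.

The subgroup of $GL(V)$ preserving these two lines has dimension $5$. It is
solvable, because it preserves the flag $\C v\subset\C v+\C u\subset V$. The
kernel of $S\to GL(V)$ consists of the rescalings
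$(b,c)\mapsto(tb,t^{-1}c)$ and the automorphisms of $N$, so it is
$(\C^*)^2$. Hence $S$ is solvable and $\dim S\leq7$. By (\ref{form}),
$$\dim L\cdot W\geq(11+p^2+q^2)-7=3+3pq=\dim C.$$
So the orbit is open.
\end{proof}

\begin{Lemma}\label{rigid}
The QP $(Q_m,W)$ is rigid.
\end{Lemma}
\begin{proof}
Every cycle has length $3k$ for some $k\geq1$. Since $W$ is homogeneous, it
suffices to write each cycle, up to rotation, as $\sum_ar_a\,\partial_aW$. Here
$r_a$ is a combination of paths of length $3k-2$ parallel to the arrow $a$.

For $k=1$, these sums form the tangent space to $L\cdot W$ at $W$. This is all
of $C$, by Lemma \ref{stabilizer}.

Let $k\geq2$. A cycle through both $3$ and $4$ can be rotated so that it
contains a path from $4$ to $3$. By Lemma \ref{vanish}, it lies in the Jacobian
ideal up to rotation.

Next let $z$ be a cycle that avoids $3$. Since $\Delta(N)$ is rigid and $w$ is
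homogeneous, $z=\sum_ar_a\,\partial_aw$ up to rotation, where the paths in
$r_a$ have length $3k-2$ and avoid $3$. The difference
$\partial_aW-\partial_aw$ is zero unless $a$ is an arrow $1\to2$. In that case
it is a multiple of $bc$. Every path in $r_a$ then goes from $1$ to $2$, has
length at least $4$ and avoids $3$, so it passes through $4$. Therefore
$z-\sum_ar_a\,\partial_aW$ is a combination of cycles through both $3$ and $4$,
which were treated above.

The same argument applies to cycles that avoid $4$, with $\Delta(E_v)$ in place
of $\Delta(N)$.
\end{proof}

{\em Proof of parts (i) and (iii) of Theorem \ref{mainthm}.}

\begin{proof}
By Lemma \ref{rigid}, $(Q_m,W)$ is rigid, hence nondegenerate. By Lemmas
\ref{triangle} and \ref{vanish}, Theorem \ref{gluing} applies with $X=\{3\}$
and $Y=\{4\}$. This proves (i).

A connected quiver with at least three vertices and a triple arrow has infinite
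mutation type \cite{DO}. A mutation multiplies $B(Q)$ on both sides by integer
matrices of determinant $\pm1$ \cite{BFZ}. It therefore preserves the absolute
value of the Pfaffian
$$\Pf B(Q)=b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}.$$
For $Q_m$ we find
\begin{equation}\label{pfaffian}
\Pf B(Q_m)=p-q=F_{4m}\geq21.
\end{equation}
These values are distinct, which proves (iii).
\end{proof}

For part (ii) we carry symmetries along mutations. Put $G=SL_2(\C)$. Say that a
QP {\bf has a symmetry} if, after replacing its potential by a right-equivalent
one, there are rational representations of $G$ on the arrow spaces, not all
trivial, that leave the potential invariant.

The next lemma is an equivariant form of the splitting theorem of \cite{DWZ1}.
The corresponding construction for gradings appears in \cite{AO}.

\begin{Lemma}\label{symmetry}
If a nondegenerate QP has a symmetry, then so does each of its mutations.
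\end{Lemma}
\begin{proof}
Mutate at $k$. The group $G$ acts on the spaces (\ref{premutation}) and on the
dual spaces at $k$. The term $\sum[ab]b^*a^*$ is a canonical tensor, so
$\widetilde W$ is invariant.

The quadratic part of $\widetilde W$ has one component in
$\widetilde A_{ij}\otimes\widetilde A_{ji}$ for each pair $\{i,j\}$. Let
$T_{ij}\subseteq\widetilde A_{ij}$ and $T_{ji}\subseteq\widetilde A_{ji}$ be
the smallest subspaces whose tensor product contains this component. They are
submodules, and $T_{ij}\cong T_{ji}^*$. Choose submodules $R_{ij}$ with
$\widetilde A_{ij}=T_{ij}\oplus R_{ij}$. In a suitable basis of
$T=\bigoplus T_{ij}$, the quadratic part is $\sum_la_lb_l$.

Let $d\geq3$, and suppose that no term of length $3,\dots,d-1$ involves an
arrow of $T$. The space of cycles of length $d$, up to rotation, is the direct
sum of two submodules. One is spanned by the cycles in the arrows of
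$R=\bigoplus R_{ij}$. The other, $D$, is spanned by the cycles that involve an
arrow of $T$.

Consider the linear maps $\xi$ that send each $T_{ij}$ to the span of the paths
of length $d-1$ from $i$ to $j$. The assignment
$$\xi\longmapsto\sum_l\bigl(\xi(a_l)b_l+a_l\xi(b_l)\bigr)$$
is a $G$-equivariant surjection onto $D$. By complete reducibility, some
invariant $\xi$ maps to the $D$-component of the potential. The substitution
$t\mapsto t-\xi(t)$ for $t\in T$, which fixes $R$, is an equivariant
automorphism. It removes that component and changes no other term of length at
most $d$.

Repeating this for $d=3,4,\dots$ gives a convergent sequence of equivariant
automorphisms. In the limit, the potential is $\sum_la_lb_l+W'$, with $W'$ an
invariant potential in the arrows of $R$. By Theorem \ref{qp} (i), $(R,W')$ is
the mutated QP.

Finally, suppose that $G$ acts trivially on $R$. Then it acts trivially on the
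original arrow spaces at $k$, whose duals belong to $R$. Let $i,j\neq k$ with
$A_{ij}\neq0$. Then $A_{ji}=0$, so $\widetilde A_{ji}$ is a trivial module by
(\ref{premutation}). Hence $T_{ij}\cong T_{ji}^*$ is trivial, and so is
$A_{ij}\subseteq T_{ij}\oplus R_{ij}$. Thus the original action was trivial,
contrary to assumption.
\end{proof}

{\em Proof of part (ii) of Theorem \ref{mainthm}.}

\begin{proof}
We first show that $(Q_m,W)$ has no symmetry. Let $\widehat W$ be
right-equivalent to $W$. The linear part of the right-equivalence belongs to
$L$, so the cubic part of $\widehat W$ lies in $L\cdot W$. An action of $G$
fixing $\widehat W$ therefore gives a homomorphism from $G$ to a conjugate of
$S$. This homomorphism is trivial, because $G$ is perfect and $S$ is solvable
by Lemma \ref{stabilizer}. By Lemma \ref{symmetry}, no QP mutation equivalent
to $(Q_m,W)$ has a symmetry.

Suppose now that a quiver $Q'$ mutation equivalent to $Q_m$ is a triangular
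extension. If one of the two parts is a single vertex, that vertex is a source
or a sink. If both parts have two vertices, then $Q'$ is acyclic. In either
case $Q'$ has a vertex $r$ that lies on no oriented cycle.

Let $W'$ be the potential on $Q'$ obtained from $W$ by the same mutations. It
is a potential on $Q''=Q'\setminus\{r\}$, and $(Q'',W')$ is nondegenerate by
Theorem \ref{qp} (iii). By part (i) and Theorem \ref{muller}, $Q''$ has a
reddening sequence. By Proposition \ref{rankthree}, it is mutation equivalent
to an acyclic quiver $H$. Hence $(Q'',W')$ is obtained from $(H,0)$ by
mutations. There are three cases.

{\em Case (I): $H$ has a multiple arrow.} Let $G$ act nontrivially on the
corresponding arrow space. This is a symmetry of $(H,0)$. By Lemma
\ref{symmetry}, $(Q'',W')$ has a symmetry. Extend the right-equivalence and the
action by the identity on the arrows at $r$. This gives a symmetry of
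$(Q',W')$, a contradiction.

{\em Case (II): $Q'$ has a multiple arrow at $r$.} Let $G$ act nontrivially on
that arrow space and trivially on all others. These arrows do not occur in
$W'$, so we again obtain a symmetry of $(Q',W')$, a contradiction.

{\em Case (III): neither of these holds.} Then $H$ is a forest with single
arrows or an acyclic triangle with single arrows. In the first case, every
quiver in its mutation class has at most three arrows. In the second case, the
class consists of $H$ and the oriented triangle with multiplicities $2,1,1$. So
$Q''$ has at most four arrows.

Each of the three terms of $\Pf B(Q')$ is, up to sign, a multiplicity at $r$
times the multiplicity of a side of $Q''$, and each side occurs once. The
multiplicities at $r$ are at most $1$. Hence $|\Pf B(Q')|\leq4$, which
contradicts (\ref{pfaffian}).

Therefore every quiver mutation equivalent to $Q_m$ is strongly connected.
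\end{proof}

\end{document}
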